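\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\con}[1]{\mathsf{D}\text{-}\mathsf{con}[#1]}

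\title{A Short Proof of the Characterisations of \\ Cofree Cartesian Differential Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cartesian differential category is a category whose maps can be differentiated, and the Faà di Bruno construction produces the cofree ones. Lemay showed that cofreeness can be recognised with no base category in hand: it is equivalent to an ultrametric condition involving the maps of derivative zero, and also to being an algebra of the Faà di Bruno monad. In this paper, we give a short proof of both characterisations, over any commutative semiring. We start from the observation that the maps of derivative zero in the Faà di Bruno construction form an ideal which projects bijectively onto the base. The ultrametric characterisation then becomes a fact about products of monoids, while the monad characterisation and monadicity are both read off from one doubly indexed sequence. The argument needs none of the three auxiliary differential categories of the original proof, no continuity estimates, and no differentiation of infinite series.
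\end{abstract}

\tableofcontents

\section{Introduction}

Blute, Cockett, and Seely \cite{BCS} axiomatised the directional derivative by means of Cartesian differential categories (Definition \ref{def:cdc}). In such a category each map $f: X \to Y$ has a derivative $\D[f]: X \times X \to Y$. Forgetting the derivative leaves a Cartesian left $k$-linear category (Definition \ref{def:cllc}), and Cockett and Seely \cite{CS} discovered that this forgetful functor has a right adjoint. It is called the Faà di Bruno construction, and it was extended to an arbitrary commutative semiring $k$ of scalars by Garner and Lemay \cite{GL}. Its maps are sequences $(h_0, h_1, \dots)$ of maps of the base category, which behave like the successive derivatives of a function.

In \cite{L}, Lemay determined which Cartesian differential categories are cofree. His answer uses differential constants, the maps of derivative zero, and a differential constant unit $\varsigma$, which acts on them as an identity (Definition \ref{def:con}). He proved that each of the following is equivalent to cofreeness: having such a unit and being cofree over the differential constants \cite[Theorem 6.10]{L}; having such a unit, being differential constant complete, and having convenient differential constants \cite[Theorem 7.5]{L}; and being an algebra of the monad induced by the Faà di Bruno construction \cite[Theorem 8.3]{L}. Later papers study a related ultrametric for Taylor series \cite{Lultra} and the analogous question for dagger categories \cite{Ldagger}, but we know of no other proof of these theorems.

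The purpose of this paper is to prove the same three statements more simply (Theorems \ref{thm:base}, \ref{thm:metric}, and \ref{thm:monad}). The proof in \cite{L} relies on the Faà di Bruno construction, but by design it avoids calculating there, because of the complexity of the formulas involved. It instead applies the couniversal property to three Cartesian differential categories, each of which must first be built. A category of pairs of maps \cite[Lemma 3.14]{L} yields $\varsigma$. A quotient category \cite[Lemma 5.1]{L}, which is well defined by the higher-order chain rule, shows that the metric separates maps. A Cauchy completion \cite[Proposition 5.2]{L}, which requires continuity estimates for composition, tupling, sums, and $\D$, yields completeness. For the converse, one then has to differentiate infinite series term by term \cite[Lemma 7.4]{L}.

We dispense with all four of these steps. The first three are replaced by one remark: the term $h_0$ does not occur in the derivative of $(h_0, h_1, \dots)$, whereas every other term can be recovered from it. So exactly one differential constant lies over each map of the base. As the differential constants form an ideal, every composite involving one can be computed in the base, and we never need the formula for composing sequences (Proposition \ref{prop:key}). It follows in Section \ref{sec:con} that cofreeness amounts to the existence of $\varsigma$ together with the bijectivity of $\cT(f) = (\varsigma \circ \partial^n[f])_n$, where $\partial^n$ is the $n$-th derivative. In Section \ref{sec:metric}, the fourth step is avoided by working in the codomain of $\cT$, which is a product of monoids: completeness makes the image of $\cT$ closed, and convenience makes it dense. In Section \ref{sec:monad}, we evaluate the equations for algebras and for their morphisms at the same sequence of sequences. This gives the last characterisation, and also the uniqueness of the algebra structure and monadicity (Proposition \ref{prop:monadic}).

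Our only input from the literature, besides generalities on adjunctions, is the Faà di Bruno construction itself (Theorem \ref{thm:faa}), which is equally an input to \cite{L}. No result of \cite{L} is assumed, but several ingredients are due to that paper. These are the definitions, the use of $\cT$, the elementary Lemmas \ref{lem:ideal} and \ref{lem:con}.(i)--(ii), and, in Section \ref{sec:monad}, the formula for $\varsigma$ and the idea of inverting $\cT$ by the algebra structure and its associative law \cite[Lemma 8.2]{L}. The differential constants and the metric of the Faà di Bruno construction also appear there, as illustrations \cite[Examples 5.4, 6.2, 6.12]{L}. Our contribution is to make these descriptions the starting point, and to show that the machinery above is then unnecessary.

\section{Cartesian Differential Categories}

This section fixes terminology, following \cite{GL}. Throughout, $k$ is a commutative unital semiring. We never subtract maps or divide by integers. Products are chosen, with projections $\pi_j$ and tupling $\langle -, \dots, - \rangle$.

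\begin{definition}\label{def:cllc} \cite[Section 2.1]{GL}
A \textbf{Cartesian left $k$-linear category} is a category with finite products and a $k$-module structure on each hom-set, such that precomposition by any map and postcomposition by any projection are $k$-linear. A \textbf{Cartesian $k$-linear functor} is a functor which strictly preserves finite products, projections, and $k$-linear combinations.
\end{definition}

In particular, $0 \circ f = 0$ and $\langle 0, \dots, 0 \rangle = 0$.

\begin{definition}\label{def:cdc} \cite[Section 2.2]{GL}
A \textbf{Cartesian $k$-differential category} is a Cartesian left $k$-linear category $\X$ with functions $\D: \X(X,Y) \to \X(X \times X, Y)$ which satisfy, for all maps of suitable types:
\begin{enumerate}[{\bf [CD.1]}]
\item $\D$ is $k$-linear;
\item $\D[f] \circ \langle x, y \rangle$ is $k$-linear in $y$;
\item $\D[1] = \pi_1$ and $\D[\pi_j] = \pi_j \circ \pi_1$;
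\item $\D[\langle f_0, \dots, f_n \rangle] = \langle \D[f_0], \dots, \D[f_n] \rangle$;
\item $\D[g \circ f] = \D[g] \circ \langle f \circ \pi_0, \D[f] \rangle$;
\item $\D[\D[f]] \circ \langle x, y, 0, z \rangle = \D[f] \circ \langle x, z \rangle$;
\item $\D[\D[f]] \circ \langle x, y, z, 0 \rangle = \D[\D[f]] \circ \langle x, z, y, 0 \rangle$.
\end{enumerate}
A \textbf{Cartesian $k$-differential functor} is a Cartesian $k$-linear functor which commutes with $\D$.
\end{definition}

These two kinds of category and functor form categories $\mathbb{CLLC}_k$ and $\mathbb{CDC}_k$. In either of them, a functor which is bijective on objects and on hom-sets is an isomorphism, since its inverse preserves the same operations.

\begin{definition} \cite[Definition 3.1]{GL}
The \textbf{$n$-th derivative} $\partial^n[f]: X \times X^n \to Y$ of $f: X \to Y$ is given recursively by $\partial^0[f] = f$ and
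\[ \partial^{n+1}[f] \circ \langle x_0, \dots, x_{n+1} \rangle = \D[\partial^n[f]] \circ \big\langle \langle x_0, \dots, x_n \rangle, \langle x_{n+1}, 0, \dots, 0 \rangle \big\rangle. \]
\end{definition}

\section{Cofreeness and the Faà di Bruno Construction}

In this section, we recall what it means to be cofree and state the one theorem that we take from the literature.

\begin{definition} \cite[Definition 3.1]{L}
Let $\X$ be a Cartesian $k$-differential category and $\cE: \X \to \A$ a Cartesian $k$-linear functor. The pair $(\X, \cE)$ is \textbf{cofree over $\A$} if every Cartesian $k$-linear functor $\cG: \Y \to \A$ out of a Cartesian $k$-differential category equals $\cE \circ \cG^\flat$ for exactly one Cartesian $k$-differential functor $\cG^\flat: \Y \to \X$. We call $\X$ \textbf{cofree} if this holds for some $\A$ and $\cE$.
\end{definition}

As with any couniversal property, cofreeness survives replacing $\X$ or $\A$ by an isomorphic copy, and the functor induced between two pairs which are cofree over the same $\A$ is an isomorphism.

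\begin{definition} \cite[Section 3]{GL}
In a Cartesian left $k$-linear category $\A$, a map $f: A \times A^n \to B$ is \textbf{symmetric multilinear} if, for maps $x_0, \dots, x_n: C \to A$, the composite $f \circ \langle x_0, \dots, x_n \rangle$ is $k$-linear in each of $x_1, \dots, x_n$ and unchanged by permuting these $n$ maps. For $n = 0$, this means an arbitrary map $A \to B$. A \textbf{Faà di Bruno sequence} $h: A \to B$ is a sequence $(h_n)_{n \in \mathbb{N}}$ of symmetric multilinear maps $h_n: A \times A^n \to B$.
\end{definition}

The following theorem is due to Cockett and Seely \cite{CS} when $k = \mathbb{N}$.

\begin{theorem}\label{thm:faa} \cite[Definition 3.6 and Theorem 3.12]{GL}
For each Cartesian left $k$-linear category $\A$ there is a Cartesian $k$-differential category $\F[\A]$ with the following properties.
\begin{enumerate}[{\em (i)}]
\item Its objects and their products are those of $\A$. Its maps are the Faà di Bruno sequences of $\A$, with the termwise $k$-module structure.
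\item The derivative of a sequence $h$ is given by
\begin{equation}\label{eq:D}
\begin{aligned}
&\D[h]_n \circ \big\langle \langle x_0, y_0 \rangle, \dots, \langle x_n, y_n \rangle \big\rangle \\
&\qquad = h_{n+1} \circ \langle x_0, \dots, x_n, y_0 \rangle + \sum_{j=1}^{n} h_n \circ \langle x_0, \dots, x_{j-1}, y_j, x_{j+1}, \dots, x_n \rangle.
\end{aligned}
\end{equation}
\item It is cofree over $\A$ via the Cartesian $k$-linear functor $\cE_\A: \F[\A] \to \A$ which fixes objects and sends $h$ to $h_0$. The lift of $\cG: \Y \to \A$ is $\cG^\flat(f) = (\cG(\partial^n[f]))_n$.
\end{enumerate}
\end{theorem}

\section{Differential Constants and the Base Category}\label{sec:con}

In this section, we recover the base of a cofree Cartesian $k$-differential category, and so reduce cofreeness to the bijectivity of one function on each hom-set.

\begin{definition}\label{def:con} \cite[Definitions 6.1 and 6.4]{L}
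A \textbf{differential constant}, or \textbf{$\D$-constant}, is a map $f$ with $\D[f] = 0$. A \textbf{$\D$-constant unit} consists of a $\D$-constant $\varsigma_X: X \to X$ for each object $X$, such that every $\D$-constant $f: X \to Y$ satisfies $\varsigma_Y \circ f = f = f \circ \varsigma_X$.
\end{definition}

We usually omit the subscript on $\varsigma$.

\begin{lemma}\label{lem:ideal}
The $\D$-constants form an ideal: $g \circ f$ is a $\D$-constant as soon as one of $f$ and $g$ is. They are also closed under tupling and $k$-linear combinations, and are preserved by Cartesian $k$-differential functors.
\end{lemma}
\begin{proof}
The right side of \textbf{[CD.5]} vanishes if $\D[g] = 0$, and by \textbf{[CD.2]} it vanishes if $\D[f] = 0$. Closure is given by \textbf{[CD.4]} and \textbf{[CD.1]}, and the functors in question preserve $\D$ and $0$.
\end{proof}

\begin{lemma}\label{lem:con}
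Let $\X$ be a Cartesian $k$-differential category with a $\D$-constant unit $\varsigma$.
\begin{enumerate}[{\em (i)}]
\item There is no other $\D$-constant unit, and $\varsigma \circ f = f \circ \varsigma$ for all maps $f$.
\item With the objects, composition, tupling, and linear combinations of $\X$, the $\D$-constants form a Cartesian left $k$-linear category $\con{\X}$, whose identities are $\varsigma$ and whose projections are $\varsigma \circ \pi_j$. Setting $\cE_\varsigma(f) = \varsigma \circ f$ gives a Cartesian $k$-linear functor $\cE_\varsigma: \X \to \con{\X}$ which fixes objects.
\item A $\D$-constant $f: X \times X^n \to Y$ is symmetric multilinear in $\con{\X}$ if and only if it is so in $\X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A second unit $\varsigma'$ satisfies $\varsigma' = \varsigma \circ \varsigma' = \varsigma$. The maps $\varsigma \circ f$ and $f \circ \varsigma$ are $\D$-constants, so both equal $\varsigma \circ f \circ \varsigma$.

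(ii) The operations restrict to $\D$-constants by Lemma \ref{lem:ideal}, and each map into the terminal object is a $\D$-constant. On $\D$-constants, $\varsigma$ and $\varsigma \circ \pi_j$ act just as $1$ and $\pi_j$ do, so the axioms are inherited from $\X$. By definition $\cE_\varsigma$ preserves identities and projections. It preserves composition since $\varsigma \circ g \circ \varsigma = \varsigma \circ g$, and linear combinations since $\cE_\varsigma(f) = f \circ \varsigma$.

(iii) The condition in $\con{\X}$ is the condition in $\X$ restricted to $\D$-constant arguments. Conversely, $f \circ \langle x_0, \dots, x_n \rangle$ is a $\D$-constant for any arguments, so it is fixed by $\cE_\varsigma$, as is $f$. Hence it equals $f \circ \langle \cE_\varsigma(x_0), \dots, \cE_\varsigma(x_n) \rangle$. As $\cE_\varsigma$ is $k$-linear, the restricted condition implies the general one.
\end{proof}

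Whenever $\varsigma$ exists, Theorem \ref{thm:faa} therefore gives a Cartesian $k$-differential functor
\[ \cT := \cE_\varsigma^\flat: \X \to \F[\con{\X}], \qquad \cT(f) = (\varsigma \circ \partial^n[f])_n, \]
which fixes objects. We now come to the observation on which the paper rests. For a map $a$ of a Cartesian left $k$-linear category $\A$, let $\cZ(a)$ be the map $(a, 0, 0, \dots)$ of $\F[\A]$.

\begin{proposition}\label{prop:key}
The $\D$-constants of $\F[\A]$ are exactly the maps $\cZ(a)$, and every map $h$ of $\F[\A]$ satisfies
\begin{equation}\label{eq:Z}
\cZ(1) \circ h = \cZ(h_0) = h \circ \cZ(1).
\end{equation}
Consequently, $\varsigma = \cZ(1)$ is a $\D$-constant unit, $\cZ: \A \to \con{\F[\A]}$ is a Cartesian $k$-linear isomorphism which fixes objects, and $\cE_\varsigma = \cZ \circ \cE_\A$.
\end{proposition}
\begin{proof}
The term $h_0$ never occurs on the right of (\ref{eq:D}), because the sum is empty for $n = 0$. So $\cZ(a)$ is a $\D$-constant. Conversely, if $\D[h] = 0$, then putting $y_1 = \dots = y_n = 0$ in (\ref{eq:D}) kills the sum and leaves $h_{n+1} = 0$ for all $n$. So $h = \cZ(h_0)$.

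The three maps in (\ref{eq:Z}) are $\D$-constants by Lemma \ref{lem:ideal}, and the functor $\cE_\A$ sends each of them to $h_0$. They are therefore equal. Taking $h = \cZ(a)$ shows that $\cZ(1)$ is a $\D$-constant unit, and then (\ref{eq:Z}) says that $\cE_\varsigma = \cZ \circ \cE_\A$. Finally, $\cE_\A$ sends $\varsigma$ to $1$, so it restricts to a Cartesian $k$-linear functor $\con{\F[\A]} \to \A$, and $\cZ$ is the inverse of this restriction.
\end{proof}

The first characterisation, \cite[Proposition 6.8 and Theorem 6.10]{L}, follows at once.

\begin{theorem}\label{thm:base}
The following conditions on a Cartesian $k$-differential category $\X$ are equivalent:
\begin{enumerate}[{\em (i)}]
\item $\X$ is cofree;
\item $\X$ has a $\D$-constant unit and $(\X, \cE_\varsigma)$ is cofree over $\con{\X}$;
\item $\X$ has a $\D$-constant unit and $\cT$ is bijective on hom-sets, that is, $\cT$ is an isomorphism.
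\end{enumerate}
Moreover, if $(\X, \cE)$ is cofree over $\A$, there is a Cartesian $k$-linear isomorphism $\A \cong \con{\X}$ which carries $\cE$ to $\cE_\varsigma$.
\end{theorem}
\begin{proof}
Let $(\X, \cE)$ be cofree over $\A$. Condition (ii) and the last claim are invariant under isomorphism, so we may take $(\X, \cE) = (\F[\A], \cE_\A)$. Both then hold because $\cE_\varsigma$ is $\cE_\A$ followed by the isomorphism $\cZ$. If (ii) holds, then $\cT$ is the functor induced between two pairs which are cofree over $\con{\X}$, which gives (iii). If (iii) holds, then $\X \cong \F[\con{\X}]$ is cofree.
\end{proof}

\section{Characterisation via Completeness}\label{sec:metric}

In this section, we show that Lemay's metric conditions say precisely that $\cT$ is bijective on hom-sets. Neither composition nor differentiation takes part in the argument.

\begin{definition}\label{def:complete} \cite[Definitions 7.1 and 7.3]{L}
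Let $\X$ be a Cartesian $k$-differential category with a $\D$-constant unit $\varsigma$. For parallel maps $f$ and $g$, let $\mathsf{d}_\varsigma(f,g) = 2^{-n}$ for the least $n$ with $\varsigma \circ \partial^n[f] \neq \varsigma \circ \partial^n[g]$, and let $\mathsf{d}_\varsigma(f,g) = 0$ if there is no such $n$.
\begin{enumerate}[{\em (i)}]
\item $\X$ is \textbf{$\D$-constant complete} if $\mathsf{d}_\varsigma$ is a complete ultrametric on every hom-set.
\item $\X$ has \textbf{convenient $\D$-constants} if, for each $n$ and each symmetric multilinear $\D$-constant $c: X \times X^n \to Y$, exactly one map $c^\natural: X \to Y$ satisfies $\varsigma \circ \partial^n[c^\natural] = c$ and $\varsigma \circ \partial^m[c^\natural] = 0$ for all $m \neq n$.
\end{enumerate}
\end{definition}

Any product $P = \prod_{n \in \mathbb{N}} M_n$ has a standard distance $\mathsf{d}$, under which two sequences that first differ in position $n$ are $2^{-n}$ apart. This is an ultrametric, since agreement up to a given position is a transitive relation. It is complete, since each coordinate of a Cauchy sequence is eventually constant, and the eventual values form its limit.

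\begin{lemma}\label{lem:monoid}
A morphism of commutative monoids $t: M \to P = \prod_{n \in \mathbb{N}} M_n$ is bijective if and only if both of the following hold:
\begin{enumerate}[{\em (i)}]
\item $\mathsf{d}(t(-), t(-))$ is a complete ultrametric on $M$;
\item each element of $P$ with at most one non-zero term has exactly one preimage.
\end{enumerate}
\end{lemma}
\begin{proof}
A bijection satisfies (ii), and it satisfies (i) because $P$ is a complete ultrametric space. Conversely, (i) makes $t$ an isometric embedding of a complete metric space, so $t$ is injective and its image is closed. By (ii) and additivity, the image contains all sequences with finitely many non-zero terms. These are dense, since any sequence is the limit of its truncations. So the image is $P$.
\end{proof}

This gives the internal characterisation \cite[Theorem 7.5]{L}.

\begin{theorem}\label{thm:metric}
For a Cartesian $k$-differential category $\X$ to be cofree, it is necessary and sufficient that it have a $\D$-constant unit, be $\D$-constant complete, and have convenient $\D$-constants.
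\end{theorem}
\begin{proof}
By Theorem \ref{thm:base}, we may assume in both directions that $\varsigma$ exists, and then $\X$ is cofree exactly when $\cT$ is bijective on hom-sets. Fix $X$ and $Y$, and let $M_n$ be the additive monoid of symmetric multilinear $\D$-constants $X \times X^n \to Y$. By Lemma \ref{lem:con}.(iii), the action of $\cT$ on $\X(X,Y)$ is a monoid morphism
\[ \X(X,Y) \to \F[\con{\X}](X,Y) = \prod_{n \in \mathbb{N}} M_n, \qquad f \mapsto (\varsigma \circ \partial^n[f])_n. \]
For these morphisms, conditions (i) and (ii) of Lemma \ref{lem:monoid} are conditions (i) and (ii) of Definition \ref{def:complete}.
\end{proof}

\begin{remark}
The expansion $f = \sum_{n} (\varsigma \circ \partial^n[f])^\natural$ of \cite[Lemma 7.4]{L} is now a consequence of the theorem: the isometry $\cT$ sends the partial sums to the truncations of $\cT(f)$.
\end{remark}

\section{Characterisation via the Faà di Bruno Monad}\label{sec:monad}

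In this section, we identify the cofree Cartesian $k$-differential categories with the algebras of a monad, and deduce monadicity.

By Theorem \ref{thm:faa}, $\F$ is right adjoint to the forgetful functor $\mathbb{CDC}_k \to \mathbb{CLLC}_k$, with counit $\cE_\A$. On a Cartesian $k$-linear functor $\cG: \A \to \B$ it is given by $\F[\cG] = (\cG \circ \cE_\A)^\flat$. Since $\cE_\A^\flat$ is the identity, we have $\cE_\A(\partial^n[h]) = h_n$, so $\F[\cG]$ acts termwise: $\F[\cG](h) = (\cG(h_n))_n$. The unit $\cN: \X \to \F[\X]$ of the adjunction fixes objects and sends $f$ to $(\partial^n[f])_n$. An \textbf{algebra structure} on $\X$ for the induced monad on $\mathbb{CDC}_k$ is thus a Cartesian $k$-differential functor $\cR: \F[\X] \to \X$ which obeys the unit and associative laws
\[ \cR \circ \cN = 1_\X, \qquad \cR \circ \F[\cE_\X] = \cR \circ \F[\cR]. \]

We will need only one kind of map in $\F[\F[\A]]$. Let $h$ be a map of $\F[\A]$. Each $\cZ(h_n)$ is symmetric multilinear in $\con{\F[\A]}$, as $\cZ$ is an isomorphism, and hence in $\F[\A]$ by Lemma \ref{lem:con}.(iii). So we obtain a map
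\[ \widehat{h} := (\cZ(h_n))_n \quad \text{of } \F[\F[\A]], \qquad \text{with} \quad \F[\cE_\A](\widehat{h}) = h. \]
With this in hand, we can prove \cite[Theorem 8.3]{L}.

\begin{theorem}\label{thm:monad}
A Cartesian $k$-differential category $\X$ admits an algebra structure exactly when it is cofree.
\end{theorem}
\begin{proof}
As for any adjunction, $\F[\cE_\A]$ is an algebra structure on $\F[\A]$. A cofree $\X$ is isomorphic to some $\F[\A]$, and so inherits one.

Conversely, let $\cR$ be an algebra structure. It fixes objects by the unit law. Put $\varsigma_X = \cR(\cZ(1_X))$, which is a $\D$-constant by Lemma \ref{lem:ideal}. Applying $\cR$ to (\ref{eq:Z}), first for arbitrary $h$ and then for $h = \cN(f)$, gives
\begin{equation}\label{eq:RZ}
\varsigma \circ \cR(h) = \cR(\cZ(h_0)), \qquad \varsigma \circ f = \cR(\cZ(f)) = f \circ \varsigma.
\end{equation}
If $f$ is a $\D$-constant then so is $\cN(f)$, whence $\cN(f) = \cZ(f)$ and $\cR(\cZ(f)) = f$. Thus $\varsigma$ is a $\D$-constant unit.

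The two parts of (\ref{eq:RZ}) together give $\varsigma \circ \cR(h) = \varsigma \circ h_0$, that is, $\cE_\varsigma \circ \cR = \cE_\varsigma \circ \cE_\X$. The lifts of the two sides to $\F[\con{\X}]$ are therefore equal:
\begin{equation}\label{eq:TR}
\cT \circ \cR = \F[\cE_\varsigma].
\end{equation}
Next, evaluating the associative law at $\widehat{h}$ and using (\ref{eq:RZ}) gives
\begin{equation}\label{eq:assoc}
\cR(h) = \cR\big( (\cR(\cZ(h_n)))_n \big) = \cR\big( (\varsigma \circ h_n)_n \big).
\end{equation}
By Lemma \ref{lem:con}.(iii), each map $c$ of $\F[\con{\X}]$ is also a map of $\F[\X]$. Now (\ref{eq:TR}) at $c$ reads $\cT(\cR(c)) = c$, and (\ref{eq:assoc}) at $h = \cN(f)$ reads $f = \cR(\cT(f))$. So $\cT$ is bijective on hom-sets, and $\X$ is cofree by Theorem \ref{thm:base}.
\end{proof}

The same equations yield \cite[Corollary 8.5 and Proposition 8.7]{L}. Recall that an algebra morphism $(\X, \cR) \to (\X', \cR')$ is a Cartesian $k$-differential functor $\cG$ with $\cG \circ \cR = \cR' \circ \F[\cG]$.

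\begin{proposition}\label{prop:monadic}
A Cartesian $k$-differential category has at most one algebra structure. The comparison functor, which sends $\A$ to $(\F[\A], \F[\cE_\A])$ and $\cH$ to $\F[\cH]$, is an equivalence from $\mathbb{CLLC}_k$ to the category of algebras.
\end{proposition}
\begin{proof}
Since $\varsigma$ is unique and $\cT$ is invertible, (\ref{eq:TR}) determines $\cR$. The right side of (\ref{eq:TR}) equals $\F[\cE_{\con{\X}}] \circ \F[\cT]$, so $\cT$ is an isomorphism of algebras, and the comparison functor is essentially surjective. It is faithful because $\F[\cH](\cZ(a))_0 = \cH(a)$.

For fullness, let $\cG: \F[\A] \to \F[\B]$ be an algebra morphism. Let $\cH$ agree with $\cG$ on objects, and put $\cH(a) = \cG(\cZ(a))_0$. Evaluating $\cG \circ \F[\cE_\A] = \F[\cE_\B] \circ \F[\cG]$ at $\widehat{h}$ gives $\cG(h) = (\cH(h_n))_n$. In particular $\cH \circ \cE_\A = \cE_\B \circ \cG$. Both $\cE_\B \circ \cG$ and $\cE_\A$ are Cartesian $k$-linear functors, and the latter fixes objects and is surjective on hom-sets. Hence $\cH$ is a Cartesian $k$-linear functor, and $\cG = \F[\cH]$.
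\end{proof}

\begin{remark}
There is a similar argument for separable right adjoints, where a natural section of the counit gives monadicity once idempotents split; see for instance \cite{Chen}. Here $\cZ$ plays the part of that section. The general result does not apply as it stands, because $\cZ$ does not preserve identities when viewed as landing in $\F[\A]$.
\end{remark}

The associative law entered the proof of Theorem \ref{thm:monad} only to make $\cT$ injective. We end with an example which shows that this step cannot be omitted.

\begin{example}
Let $\B$ be a $k$-linear category with finite biproducts and a non-zero map, and set $\D[f] = f \circ \pi_1$. Only zero maps are $\D$-constants, so $\varsigma = 0$ and $\cT$ sends every map to $0$. Thus $\B$ is not cofree, as noted in \cite[Example 6.13]{L}. Nevertheless, $\cN$ has a retraction in $\mathbb{CDC}_k$, namely $\cR(h) = h_1 \circ \langle 0, 1 \rangle$. Indeed, $h_1$ is additive and vanishes when its second argument does, so $\cE_\B(\D[h]) = h_1 = \cR(h) \circ \pi_1$. Applying $\cE_\B$ to \textbf{[CD.1]}, \textbf{[CD.3]}, and \textbf{[CD.5]} now shows that $\cR$ is a Cartesian $k$-linear functor. By (\ref{eq:D}),
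\[ \cR(\D[h]) \circ \langle x, y \rangle = h_2 \circ \langle 0, x, 0 \rangle + h_1 \circ \langle 0, y \rangle = \cR(h) \circ y, \]
so $\cR$ commutes with $\D$. Lastly, $\cR(\cN(f)) = f \circ \pi_1 \circ \langle 0, 1 \rangle = f$. A retract of a cofree Cartesian $k$-differential category therefore need not be cofree.
\end{example}

\end{document}
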